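\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\de}{\mathrm d}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Par}{\mathsf P}
\newcommand{\ALG}{\mathsf{ALG}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\SF}{\mathsf{SF}_+}
\newcommand{\val}{\mathsf{val}}
\newcommand{\normal}{\mathsf N}
\newcommand{\sT}{\mathsf T}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\cX}{\mathcal X}
\newcommand{\cuL}{\mathscr L}
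\newcommand{\cuU}{\mathscr U}
\newcommand{\bsig}{\boldsymbol\sigma}
\newcommand{\bom}{\boldsymbol\omega}
\newcommand{\bPi}{\boldsymbol\Pi}
\newcommand{\bx}{\boldsymbol x}
\newcommand{\bg}{\boldsymbol g}
\newcommand{\bw}{\boldsymbol w}
\newcommand{\bmm}{\boldsymbol m}
\newcommand{\bK}{\boldsymbol K}
\newcommand{\bJ}{\boldsymbol J}
\newcommand{\id}{\boldsymbol I}
\newcommand{\toP}{\stackrel{p}{\longrightarrow}}

\title{Optimization of Mean-field Spin Glasses by Gaussian Regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $H_N$ be the Hamiltonian of an Ising mixed $p$-spin model, and let $\ALG$ be the infimum of the zero-temperature Parisi functional over order parameters that need not be monotone. El Alaoui, Montanari and Sellke proved that, if this infimum is attained, then a number of gradient evaluations independent of $N$ suffices to find $\bsig\in\{\pm1\}^N$ with $H_N(\bsig)/N\ge\ALG-\eps$.

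We give a short, self-contained proof of their theorem, for all the mixtures they consider and without the attainment hypothesis. The algorithm turns gradients into exactly independent Gaussian vectors, and the energy of its output is computed by one linear regression on these vectors. Its non-linearities come from a separating hyperplane in finite dimension. The proof needs no state evolution theorem, no rounding, and no study of minimizers of the Parisi functional.
\end{abstract}

\section{Introduction}

Let $\bJ^{(p)}\in(\R^N)^{\otimes p}$, $p\ge2$, be tensors whose entries are independent standard Gaussians. Fix a mixture $\xi(t)=\sum_{p\ge2}c_p^2t^p$, not identically zero and finite at some $t>1$. The mixed $p$-spin Hamiltonian is the centered Gaussian function on $[-1,1]^N$ given by
\begin{equation}\label{eq:H}
H_N(\bx)=\sum_{p\ge2}\frac{c_p}{N^{(p-1)/2}}\la\bJ^{(p)},\bx^{\otimes p}\ra\,,\qquad
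\E[H_N(\bx)H_N(\bx')]=N\xi\big(\la\bx,\bx'\ra/N\big)\,.
\end{equation}
The task is to find, efficiently, a point of $\Sigma_N=\{\pm1\}^N$ at which $H_N$ is large.

Both the optimum and the value reached by known algorithms are described by the Parisi functional. Write $\SF$ for the set of right-continuous step functions $\gamma:[0,1)\to\R_{\ge0}$ with finitely many steps. For such $\gamma$, the equation
\begin{equation}\label{eq:PDE}
\partial_t\Phi_\gamma+\frac12\xi''(t)\Big(\partial_x^2\Phi_\gamma+\gamma(t)(\partial_x\Phi_\gamma)^2\Big)=0\,,\qquad\Phi_\gamma(1,x)=|x|\,,
\end{equation}
has an explicit solution, recalled in Eq.~\eqref{eq:CH}, and one sets
\begin{equation}
\Par(\gamma)=\Phi_\gamma(0,0)-\frac12\int_0^1t\,\xi''(t)\gamma(t)\,\de t\,.
\end{equation}
The functional is extended by continuity to all non-negative $\gamma\in L^1(\xi''(t)\de t)$; Lemma~\ref{lem:rep} shows that this is possible. Let $\cuU$ be the set of non-negative, non-decreasing, integrable functions on $[0,1)$, and let $\OPT_N=\max_{\Sigma_N}H_N/N$.

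\begin{theorem}[\cite{AC17}]\label{thm:AC}
Almost surely, $\OPT_N\to\inf_{\gamma\in\cuU}\Par(\gamma)$ as $N\to\infty$.
\end{theorem}

We use this result only in Corollary~\ref{cor:nogap}. El Alaoui, Montanari and Sellke \cite{AMS21} dropped the monotonicity constraint, and considered
\begin{equation}
\ALG=\inf_{\gamma\in\cuL}\Par(\gamma)\,,
\end{equation}
where $\cuL$ consists of the $\gamma:[0,1)\to\R_{\ge0}$ such that $\xi''\gamma$ is integrable and has bounded variation on $[0,t]$ for each $t<1$. Note that $\SF\subseteq\cuL$. Their main theorem \cite[Theorem~3]{AMS21} states that, if this infimum is attained, then energy $\ALG-\eps$ can be reached with $C(\eps)$ gradient evaluations and a final rounding.

Their proof establishes state evolution for approximate message passing (AMP) on tensors, passes to a diffusion limit, and sums Taylor expansions of $H_N$ along the trajectory. Bounds on tensor norms control the remainders and the rounding. It then develops a regularity theory for Eq.~\eqref{eq:PDE} with $\gamma\in\cuL$, derives first-order conditions at a minimizer, and shows that the minimizer has full support. We replace all of this by three observations.
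\begin{enumerate}
\item Once the gradients are projected away from the query points and orthonormalized, they can be completed to exactly independent Gaussian vectors. Regressing $H_N(\bsig)$ on these vectors leaves an error of variance $O(N)$. The output $\bsig$ need not be close to any query point, so we can take it in $\Sigma_N$ from the start and never expand $H_N$.
\item The Parisi functional is the Lagrangian dual of a problem about martingales under the constraint $\E M_t^2\ge t$. A random seed makes the set of attainable values convex. Near-optimal martingales then exist by a separation argument, whether or not $\Par$ has a minimizer.
\item The algorithm calls for equality in this constraint, which is why \cite{AMS21} prove full support. But a martingale that is ahead of schedule can simply be \emph{delayed}. This changes the query points and keeps the same rule for the output.
\end{enumerate}

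\subsection{Further background}

Subag \cite{Sub21} introduced optimization by orthogonal increments, for spherical models. Montanari \cite{Mon19} introduced incremental AMP for the Sherrington--Kirkpatrick (SK) model, and \cite{AMS21} extended it to mixtures; see \cite{Mon26} for a survey. Our algorithm belongs to this family. In particular, the idea of querying along a martingale, whose correlation with the driving noise is the energy, comes from these papers. The attainment hypothesis persists in later work \cite{Sel24,MZ24}, and we do not know of an earlier proof without it. Huang and Sellke \cite{HS25} showed that, for even mixtures, Lipschitz algorithms cannot exceed $\ALG$.

Adaptive Gaussian conditioning has been the basis of AMP theory since \cite{Bol14,BM11}. It is combined with orthogonalization in \cite{MW22}, and applied to gradient span methods on isotropic Gaussian functions in \cite[Chapter~6]{Ben25}. The work closest to our first observation is that of Reeves \cite{Ree25}, who couples first-order methods on a Gaussian matrix to exactly Gaussian vectors, and of Herman, Chakrabarti, Kim and Ozgul \cite{HCKO26}, who run this coupling as an algorithm for the SK model in place of the Onsager correction. The latter compute the energy from a matrix identity of Reeves and obtain bounds polynomial in $1/\eps$, which we do not. They assume the full-support identity $\E M_t^2=t$, discretize the Parisi diffusion, and round. Proposition~\ref{prop:exact} can be seen as a counterpart of these constructions for general $\xi$, where $\nabla H_N$ is not linear. A different proof for the SK model, by Hessian ascent and free probability, is given in \cite{JSS24}, also under a full-support assumption.

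On the variational side, Lemma~\ref{lem:rep} is not new in substance. It is the control representation of Auffinger and Chen \cite{AC15,AC17}, rewritten with martingales as in Mourrat's un-inverted Parisi formula \cite{Mou23}; see \cite{CGK26} for zero temperature. The last two papers apply convex duality over monotone order parameters, and our second observation follows their lead. A martingale formula for $\ALG$ in the SK model, with the equality constraint, is stated in the survey \cite{Mou25}. Convexification by a random seed is the classical device of mixed strategies, and such seeds also appear in the control problems of \cite{HSS26}. What we add is the regression formula for general mixtures, the delay, and the resulting short route to the theorem.

\subsection{Notations}

Vectors in $\R^N$ are set in bold, with $\la\bx,\bx'\ra_N=\la\bx,\bx'\ra/N$ and $\|\bx\|_N^2=\la\bx,\bx\ra_N$. Scalar functions act on vectors coordinate by coordinate. The arrow $\toP$ denotes convergence in probability as $N\to\infty$. We call a function of finitely many real variables a \emph{table} if each axis can be cut into finitely many intervals so that the function is constant on every resulting box. We often use that $\xi'(0)=0$ and that $\xi'$ is strictly increasing on $[0,1]$.

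\section{Achievability}

Let $\chi$ be the cost of evaluating $\nabla H_N$ at one point of $[-1,1]^N$.

\begin{theorem}\label{thm:main}
For each $\eps>0$ there are a constant $C=C(\xi,\eps)$ and an algorithm of complexity at most $C\cdot(\chi+N)$ whose output $\bsig\in\Sigma_N$ satisfies
\[
\lim_{N\to\infty}\mathbb P\Big(\frac1NH_N(\bsig)\ge\ALG-\eps\Big)=1\,.
\]
\end{theorem}

This contains \cite[Theorem~3]{AMS21}, which assumes a minimizer in $\cuL$ and has an additional term in the complexity to pay for rounding.

\begin{remark}
As in \cite{AMS21}, we count operations on real numbers, and we do not charge for data that depend only on $(\xi,\eps)$. There, these data are the minimizer and the associated solution of Eq.~\eqref{eq:PDE}. Here they are finitely many tables. Our algorithm uses arithmetic, comparisons, square roots, and uniform and Gaussian samples. The samples are only a convenience, see Remark~\ref{rem:det}.
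\end{remark}

We also recover near-optimality under the no-overlap gap assumption of \cite{AMS21}.

\begin{corollary}\label{cor:nogap}
Suppose that some strictly increasing $\gamma_*\in\cuU$ minimizes $\Par$ over $\cuU$. Then Theorem~\ref{thm:main} holds with $\OPT_N$ in place of $\ALG$.
\end{corollary}

The next two sections describe the algorithm and reduce Theorem~\ref{thm:main} to three statements. These are proved in Sections~\ref{sec:gauss} and~\ref{sec:var}.

\section{Orthogonalized gradient algorithms}

\subsection{The general iteration}

Fix $n\ge1$ and tables $f=(f_1,\dots,f_{n+1})$, where $f_k:[0,1)^2\times\R^{k-1}\to[-1,1]$ and $f_{n+1}$ takes values in $\{\pm1\}$. Draw seeds $\bom=(\omega_i)_{i\le N}$ uniformly from $[0,1)^2$ and vectors $\bw^1,\dots,\bw^n\sim\normal(0,\id_N)$, independently of each other and of $H_N$. For $k=1,\dots,n$ compute
\begin{equation}\label{eq:iter}
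\begin{split}
\bmm^k&=f_k(\bom,\bg^1,\dots,\bg^{k-1})\,,\\
\bg^k&=\bPi_k\sum_{j\le k}a_{kj}\nabla H_N(\bmm^j)+(\id-\bPi_k)\bw^k\,,
\end{split}
\end{equation}
and output $\bsig=f_{n+1}(\bom,\bg^1,\dots,\bg^n)$.

The coefficients and the projection depend only on $\bmm^1,\dots,\bmm^k$. Let $\bK_k$ be the $k\times k$ matrix with entries $K_{ij}=\xi'(\la\bmm^i,\bmm^j\ra_N)$. If $\bK_k$ is positive definite, then $\bPi_k$ is the orthogonal projection onto $\{\bmm^1,\dots,\bmm^k\}^\perp$, and $(a_{kj})_{j\le k}$ is the last row of the inverse of the lower triangular Cholesky factor of $\bK_k$. These are the Gram--Schmidt coefficients for the inner product $\bK_k$, so that
\begin{equation}\label{eq:GS}
\sum_{i\le k}\sum_{j\le l}a_{ki}a_{lj}K_{ij}=\delta_{kl}\qquad\text{for all }l\le k\,.
\end{equation}
If $\bK_k$ is not positive definite, we set $\bPi_k=0$ and $a_{kj}=0$, so that $\bg^k=\bw^k$.

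The algorithm evaluates $n$ gradients, all at points of $[-1,1]^N$. The table look-ups, inner products and projections take at most $C(f)N$ further operations. Its analysis rests on the following statement, which is exact at every $N$.

\begin{proposition}\label{prop:exact}
The vectors $\bg^1,\dots,\bg^n$ are independent, have law $\normal(0,\id_N)$, and are independent of $\bom$. Moreover,
\begin{equation}\label{eq:regress}
H_N(\bsig)=\sum_{k=1}^n\beta_k\la\bsig,\bPi_k\bg^k\ra+R\,,\qquad
\beta_k=\sum_{j\le k}a_{kj}\,\xi'\big(\la\bsig,\bmm^j\ra_N\big)\,,
\end{equation}
where $\E R^2\le N\xi(1)$.
\end{proposition}

\subsection{Choice of the non-linearities}

Let $\omega$ be uniform on $[0,1)^2$ and let $G_1,\dots,G_n$ be standard Gaussians, all independent. Put $F_k=f_k(\omega,G_1,\dots,G_{k-1})$ for $k\le n+1$.

\begin{definition}
The tables $f$ form a \emph{scheme} if there are $0=q_0<q_1<\dots<q_n\le1$ with
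\begin{equation}\label{eq:scheme}
\E[F_jF_k]=q_j\qquad\text{whenever }1\le j\le n\text{ and }j\le k\le n+1\,.
\end{equation}
The value of the scheme is
\[
\val(f)=\sum_{k=1}^ns_k\,\E[F_{n+1}G_k]\,,\qquad s_k=\sqrt{\xi'(q_k)-\xi'(q_{k-1})}\,.
\]
\end{definition}

Condition \eqref{eq:scheme} asks only for orthogonal increments. The sequence $(F_k)$ need not be a martingale for the filtration in which the $G_k$ are revealed, and this leaves room for a delay.

\begin{proposition}\label{prop:value}
If $f$ is a scheme, then $H_N(\bsig)/N\toP\val(f)$.
\end{proposition}

\section{Optimality and duality}

Let $B$ be a standard Brownian motion and $U$ an independent uniform variable on $[0,1)$. Set $Z_t=\int_0^t\sqrt{\xi''(s)}\,\de B_s$, and let $\cF_t$ be generated by $U$, $(Z_s)_{s\le t}$ and the null sets. A \emph{spin} is an $\cF_1$-measurable random variable $S$ with values in $\{\pm1\}$. We associate with it
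\[
\cE(S)=\E[SZ_1]\,,\qquad\rho_S(t)=\E\big[\E[S\,|\,\cF_t]^2\big]\,.
\]
The function $\rho_S$ is non-decreasing with values in $[0,1]$, and $|\cE(S)|\le\sqrt{\xi'(1)}$.

\begin{theorem}\label{thm:dual}
We have
\[
\sup_{f\text{ a scheme}}\val(f)\;=\;\sup\big\{\cE(S):\ S\text{ a spin},\ \rho_S(t)\ge t\text{ for all }t\in[0,1]\big\}\;=\;\ALG\,.
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:dual} there is a scheme $f$, depending only on $(\xi,\eps)$, with $\val(f)>\ALG-\eps$. Run the iteration \eqref{eq:iter} with it, and apply Proposition~\ref{prop:value}.
\end{proof}

\begin{remark}
Theorem~\ref{thm:dual} says that $\ALG$ is exactly the best value of a scheme. It also gives the variational upper bound behind \cite[Theorem~4]{AMS21}. The values considered there have the form $\E[M_{t_*}Z_1]$, for a martingale $M$ in the filtration of $B$ with $|M_{t_*}|\le1$ and $\E M_t^2=t$ on $[0,t_*]$. The spin $S=\operatorname{sign}(M_{t_*}+1-2U)$ satisfies $\E[S\,|\,B]=M_{t_*}$. Hence $\rho_S(t)\ge t$ on $[0,t_*]$ by Jensen's inequality, while $\rho_S=1$ afterwards. Thus $\E[M_{t_*}Z_1]=\cE(S)\le\ALG$. We do not analyze the particular AMP iteration of \cite{AMS21}.
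\end{remark}

\section{Proof of Propositions~\ref{prop:exact} and~\ref{prop:value}}\label{sec:gauss}

\subsection{The exact law}

The following standard lemma lets us compute covariances as though the query points were fixed in advance. Compare \cite[Lemma~9]{Ree25}.

\begin{lemma}\label{lem:adapt}
Let $Y$ be a centered Gaussian element of a separable Banach space $\cX$. For $y=(y_1,\dots,y_n)\in(\R^N)^n$, let $L^y_1,\dots,L^y_n:\cX\to\R^N$ and $L^y_{n+1}:\cX\to\R$ be continuous linear maps, where $L_k^y$ depends only on $y_{<k}$, and does so measurably. Suppose that, for every fixed $y$, the variables $L_1^yY,\dots,L^y_{n+1}Y$ are uncorrelated, the first $n$ have covariance $\id_N$, and the last has variance at most $D$.

Define recursively $\hat y_k=L_k^{\hat y}Y$. Then $\hat y_1,\dots,\hat y_n$ are independent $\normal(0,\id_N)$ vectors, and $\E\hat y_{n+1}^2\le D$.
\end{lemma}

\begin{proof}
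Fix $y$. For $j\le n$ define $T_j:\R^N\to\cX$ by $T_jv=\E[\la L_j^yY,v\ra Y]$. For $0\le k\le n$ let
\[
Y_k^y=Y+\sum_{j\le k}T_j(y_j-L_j^yY)\,,
\]
which involves only $y_{\le k}$. Since $L_k^yT_j=0$ for $j<k$, we have $L^y_kY^y_{k-1}=L_k^yY$. For $k\le n$, the Gaussian element $Y_k^y$ is uncorrelated with $L_k^yY$, hence independent of it, and $Y^y_{k-1}=Y^y_k+T_k(L_k^yY-y_k)$. Therefore the law of $Y^y_{k-1}$ given $L^y_kY^y_{k-1}=y_k$ is the law of $Y_k^y$.

Suppose that the law of $Y$ given $\hat y_{<k}=y_{<k}$ is that of $Y^y_{k-1}$, as is the case for $k=1$. Under this conditioning, $L_k^{\hat y}$ is the fixed map $L_k^y$. By the previous paragraph, $\hat y_k$ then has the law of $L^y_kY$ and, if $k\le n$, the law of $Y$ given $\hat y_{\le k}=y_{\le k}$ is that of $Y_k^y$. The lemma follows by induction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:exact}]
Condition on $\bom$, and regard $Y=(H_N,\bw^1,\dots,\bw^n)$ as a Gaussian element of $C^1([-1,1]^N)\times\R^{Nn}$. (At fixed $N$, Sobolev embedding bounds the expected $C^1$ norm of the $p$-th term of $H_N$ by $|c_p|$ times a polynomial in $p$. Since $c_p$ decays geometrically, the series converges in $C^1$.) Differentiating the covariance in Eq.~\eqref{eq:H} gives
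\begin{align}
\E[H_N(\bx)\nabla H_N(\bx')]&=\xi'(\la\bx,\bx'\ra_N)\,\bx\,,\label{eq:cov1}\\
\E[\nabla H_N(\bx)\nabla H_N(\bx')^\sT]&=\xi'(\la\bx,\bx'\ra_N)\,\id+\frac1N\xi''(\la\bx,\bx'\ra_N)\,\bx'\bx^\sT\,.\label{eq:cov2}
\end{align}

Feed fixed vectors $y_1,\dots,y_n$ to the tables in place of $\bg^1,\dots,\bg^n$. Then $\bmm^k$, $\bsig$, $a_{kj}$, $\bPi_k$ and $\beta_k$ are deterministic, and Eqs.~\eqref{eq:iter} and \eqref{eq:regress} define $\bg^1,\dots,\bg^n,R$ as linear functions $L_1^yY,\dots,L_{n+1}^yY$. The recursion of Lemma~\ref{lem:adapt} reproduces the algorithm. It is thus enough to compute covariances in this frozen setting.

Let $l\le k$. If $\bK_k$ is not positive definite, then $\bg^k=\bw^k$ and $\E[\bg^k(\bg^l)^\sT]=\delta_{kl}\id$. Otherwise $\bPi_k\bPi_l=\bPi_k$, and $\bPi_k\bmm^j=0$ for $j\le l$. So $\bPi_k$ annihilates the rank-one term in Eq.~\eqref{eq:cov2}, and Eq.~\eqref{eq:GS} yields
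\[
\E[\bg^k(\bg^l)^\sT]=\sum_{i\le k}\sum_{j\le l}a_{ki}a_{lj}K_{ij}\,\bPi_k+\delta_{kl}(\id-\bPi_k)=\delta_{kl}\,\id\,.
\]
The entries of $\bg^1,\dots,\bg^n$ are therefore orthonormal in $L^2$. By Eq.~\eqref{eq:cov1}, $\E[H_N(\bsig)\bg^k]=\beta_k\bPi_k\bsig$. Hence the sum in Eq.~\eqref{eq:regress} is the orthogonal projection of $H_N(\bsig)$ onto the span of these entries. The residual $R$ is uncorrelated with them, and $\E R^2\le\E H_N(\bsig)^2=N\xi(1)$.
\end{proof}

\subsection{Value achieved by the algorithm}

\begin{proof}[Proof of Proposition~\ref{prop:value}]
By Proposition~\ref{prop:exact}, the rows $(\omega_i,g_i^1,\dots,g_i^n)$, $i\le N$, are independent copies of $(\omega,G_1,\dots,G_n)$. The law of large numbers gives
\begin{equation}\label{eq:LLN}
\la\bmm^j,\bmm^k\ra_N\toP q_{j\wedge k}\,,\qquad\la\bsig,\bmm^k\ra_N\toP q_k\,,\qquad\la\bsig,\bg^k\ra_N\toP\E[F_{n+1}G_k]\,.
\end{equation}
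Thus $K_{jk}\toP\xi'(q_{j\wedge k})=\sum_{l\le j\wedge k}s_l^2$. The limiting matrix is positive definite, with Cholesky factor $(s_l\mathbf 1_{l\le k})_{k,l}$. So all the $\bK_k$ are positive definite with probability tending to one, and by continuity
\[
a_{kj}\toP\frac{\delta_{k,j}-\delta_{k-1,j}}{s_k}\,,\qquad\beta_k\toP\frac{\xi'(q_k)-\xi'(q_{k-1})}{s_k}=s_k\,.
\]
The pair $(\bK_k,\bPi_k)$ is independent of $\bg^k$, and $\id-\bPi_k$ has rank at most $k$ when $\bK_k\succ0$. Hence
\begin{equation}\label{eq:small}
\E\big[\|\bg^k-\bPi_k\bg^k\|_N^2\,\mathbf 1_{\bK_k\succ0}\big]\le k/N\,,
\end{equation}
and so $\la\bsig,\bPi_k\bg^k\ra_N\toP\E[F_{n+1}G_k]$. Now divide Eq.~\eqref{eq:regress} by $N$, and note that $R/N\toP0$.
\end{proof}

\begin{remark}\label{rem:det}
The algorithm can be made deterministic. A seed matters only through which of finitely many boxes contains it. Assign these boxes to blocks of coordinates, with sizes asymptotically proportional to their areas; the law of large numbers then applies block by block. Next, feed the tables $\bPi_k\bg^k$, which does not involve $\bw^k$, in place of $\bg^k$. Proposition~\ref{prop:exact} still holds, since its proof uses only that $\bmm^k$ is a measurable function of $\bg^{<k}$, and $\bsig$ of $\bg^{\le n}$.

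Suppose inductively that $\|\bg^j-\bPi_j\bg^j\|_N\toP0$ for $j<k$. The boundaries of the boxes have Gaussian measure zero, so the substitution alters the outputs of $f_1,\dots,f_k$ in a vanishing fraction of coordinates. Then $\bK_k$ has the same limit as before, and Eq.~\eqref{eq:small} completes the induction step. The same reasoning applies to $f_{n+1}$. Hence Eq.~\eqref{eq:LLN} and the limiting energy are unchanged.
\end{remark}

\section{Analysis of the variational principle and proof of Theorem~\ref{thm:dual}}\label{sec:var}

\subsection{The Parisi functional as a Lagrangian dual}

\begin{lemma}\label{lem:rep}
For $\gamma\in\SF$,
\begin{equation}\label{eq:rep}
\Par(\gamma)=\sup_{S\text{ a spin}}\Big\{\cE(S)+\frac12\int_0^1\xi''(t)\gamma(t)\big(\rho_S(t)-t\big)\,\de t\Big\}\,.
\end{equation}
\end{lemma}

The right-hand side is convex in $\gamma$ and Lipschitz in $L^1(\xi''(t)\de t)$. So the continuous extension of $\Par$ exists, is convex, and is given by the same formula. The choice $S\equiv1$ shows that $\Par\ge0$, so $\ALG$ is finite.

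\begin{proof}
If $\gamma=c$ on $[a,b)$, then $\Phi=\Phi_\gamma$ is given there by the Cole--Hopf formula
\begin{equation}\label{eq:CH}
\Phi(t,x)=\frac1c\log\E\exp\big\{c\,\Phi(b,x+Z_b-Z_t)\big\}\,,
\end{equation}
read as a plain expectation when $c=0$. Thus $\Phi$ is continuous, and smooth on each strip $[a,b)\times\R$. Under the tilted Gaussian law, $\partial_x\Phi(t,x)$ is the mean of $\partial_x\Phi(b,\cdot)$, and $\partial_x^2\Phi(t,x)$ is the mean of $\partial_x^2\Phi(b,\cdot)$ plus $c$ times the variance of $\partial_x\Phi(b,\cdot)$. For $b=1$, the mean of $\partial_x^2\Phi(b,\cdot)$ is twice the tilted density at zero, which is at most $(\xi'(1)-\xi'(t))^{-1/2}$. It follows that $|\partial_x\Phi|\le1$, and that $\partial_x^2\Phi$ is bounded on $[0,T]\times\R$ for each $T<1$.

For a progressively measurable $u$ with $|u|\le1$, let $X_t^u=Z_t+\int_0^t\xi''(s)\gamma(s)u_s\,\de s$. Apply It\^o's formula to $\Phi(t,X_t^u)$ on $[0,T]$, use Eq.~\eqref{eq:PDE}, and let $T\uparrow1$. This gives
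\[
\E|X_1^u|-\frac12\int_0^1\xi''\gamma\,\E[u_t^2]\,\de t=\Phi(0,0)-\frac12\int_0^1\xi''\gamma\,\E\big[(u_t-\partial_x\Phi(t,X^u_t))^2\big]\,\de t\,.
\]
The equation $\de X_t=\xi''\gamma\,\partial_x\Phi(t,X_t)\,\de t+\de Z_t$, $X_0=0$, has a strong solution on $[0,1)$, since its drift is bounded and Lipschitz in space up to each $T<1$. For $u_t=\partial_x\Phi(t,X_t)$ the last integral vanishes. So $\Phi(0,0)$ is the maximum over $u$ of the left-hand side.

Now write $\E|X_1^u|=\max_S\E[SX_1^u]$, and let $M^S_t$ be the continuous version of $\E[S\,|\,\cF_t]$. Exchanging the two suprema,
\[
\Phi(0,0)=\sup_S\sup_u\Big\{\cE(S)+\int_0^1\xi''\gamma\,\E\big[M^S_tu_t-\tfrac12u_t^2\big]\,\de t\Big\}\,.
\]
The inner supremum is attained at $u=M^S$, where the expectation equals $\rho_S(t)/2$.
\end{proof}

Spins can be \emph{mixed}. Given spins $S=S(U,Z)$ and $S'=S'(U,Z)$ and a weight $\theta\in(0,1)$, let $S''$ equal $S(U/\theta,Z)$ if $U<\theta$, and $S'((U-\theta)/(1-\theta),Z)$ otherwise. Because $U$ is $\cF_0$-measurable and independent of $Z$,
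\begin{equation}\label{eq:mix}
\cE(S'')=\theta\,\cE(S)+(1-\theta)\,\cE(S')\,,\qquad\rho_{S''}=\theta\rho_S+(1-\theta)\rho_{S'}\,.
\end{equation}

\begin{lemma}\label{lem:sep}
For each $\eta>0$ there is a spin $S$ with $\cE(S)\ge\ALG-\eta$ and $\rho_S(t)\ge t-\eta$ for all $t\in[0,1]$.
\end{lemma}

\begin{proof}
Take an integer $r\ge2/\eta$ and let $t_k=k/r$. By Eq.~\eqref{eq:mix}, the vectors $(\cE(S),\rho_S(t_1),\dots,\rho_S(t_r))$ form a convex subset of $\R^{r+1}$. Since $\rho_S$ is non-negative and non-decreasing, it suffices to show that this set meets the open orthant
\[
\big\{(x_0,\dots,x_r):\ x_0>\ALG-\eta,\ \ x_k>t_{k-1}\text{ for }1\le k\le r\big\}\,.
\]
If it does not, a hyperplane separates the two sets. That is, there are $\lambda_0,\dots,\lambda_r\ge0$, not all zero, such that every spin satisfies
\[
\lambda_0\big(\cE(S)-\ALG+\eta\big)+\sum_{k=1}^r\lambda_k\big(\rho_S(t_k)-t_{k-1}\big)\le0\,.
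\]
The spin $S\equiv1$ has $\rho_S\equiv1$, which rules out $\lambda_0=0$. Normalize so that $\lambda_0=1$. Let $\gamma\in\SF$ be constant on each interval $[t_{k-1},t_k)$, with $\frac12\int_{t_{k-1}}^{t_k}\xi''\gamma\,\de t=\lambda_k$. On that interval $\rho_S(t)-t\le\rho_S(t_k)-t_{k-1}$. Hence Lemma~\ref{lem:rep} gives $\Par(\gamma)\le\ALG-\eta$, contrary to the definition of $\ALG$.
\end{proof}

\subsection{From spins to schemes}

\begin{lemma}\label{lem:delay}
Let $0<\eta<1/3$, and let $S$ be a spin with $\rho_S(t)\ge t-\eta$ for all $t\in[0,1]$. Then there is a scheme $f$ with $\val(f)\ge\cE(S)-C\sqrt\eta$, where $C$ depends only on $\xi$.
\end{lemma}

\begin{proof}
\emph{The output.} Let $t_k=k/n$, $v_k=\xi'(t_k)-\xi'(t_{k-1})$ and $G_k=(Z_{t_k}-Z_{t_{k-1}})/\sqrt{v_k}$. Up to null sets, $\cF_1$ is generated by $U$ and the values of $Z$ at dyadic times. Also, Borel sets in finite dimension are approximated in measure by finite unions of boxes. So if $n\ge1/\eta$ is a large enough power of two, there is a spin $S'$ that is a table in $(U,G_1,\dots,G_n)$ and satisfies $\E|S-S'|\le\eta/2$. Then
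\[
|\rho_S-\rho_{S'}|\le\eta\,,\qquad|\cE(S)-\cE(S')|\le\sqrt{\eta\,\xi'(1)}\,.
\]
Let $\bar S$ be the mixture of the constant spin $1$, with weight $\theta=3\eta$, and $S'$. It is again a table. By Eq.~\eqref{eq:mix}, $\cE(\bar S)=(1-\theta)\cE(S')$ and, for $1\le k\le n$,
\begin{equation}\label{eq:ahead}
\rho_{\bar S}(t_{k-1})\ge\theta+(1-\theta)(t_k-3\eta)\ge(1-\theta)t_k=:q_k\,.
\end{equation}

\emph{The delayed queries.} Set $M_{-1}=0$ and $M_k=\E[\bar S\,|\,\cF_{t_k}]$ for $0\le k\le n$. Then $M_k$ is a table in $(U,G_1,\dots,G_k)$ with values in $[-1,1]$, and
\begin{equation}\label{eq:orth}
\E[M_aM_b]=\E[M_a\bar S]=\E[M_a^2]\qquad\text{for }-1\le a\le b\le n\,.
\end{equation}
Let $V$ be uniform on $[0,1)$ and independent of $\cF_1$, and take $\omega=(U,V)$ as the seed. The function $h(\tau)=\E[M^2_{\lfloor\tau+V\rfloor}]$ on $[-1,n]$ interpolates linearly the non-decreasing sequence $\E[M_k^2]$. We have $h(-1)=0$ and, by Eq.~\eqref{eq:ahead}, $h(k-1)\ge q_k$. So there are $\tau_1<\dots<\tau_n$ with $\tau_k\le k-1$ and $h(\tau_k)=q_k$. Define
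\[
F_k=M_{\lfloor\tau_k+V\rfloor}\quad(1\le k\le n)\,,\qquad F_{n+1}=\bar S\,.
\]
Since $\lfloor\tau_k+V\rfloor\le k-1$, each $F_k$ is a table $f_k$ in $(\omega,G_1,\dots,G_{k-1})$. Applying Eq.~\eqref{eq:orth} conditionally on $V$ gives $\E[F_jF_k]=h(\tau_j)=q_j$ for $j\le n$ and $j\le k\le n+1$. Thus $f$ is a scheme.

\emph{The value.} We have $\cE(\bar S)=\sum_k\sqrt{v_k}\,\E[\bar SG_k]$ and $\val(f)=\sum_ks_k\,\E[\bar SG_k]$. Comparing power series term by term shows that $s_k^2\le v_k$. By the Cauchy--Schwarz inequality,
\[
\big(\cE(\bar S)-\val(f)\big)^2\le\sum_k(\sqrt{v_k}-s_k)^2\le\sum_k(v_k-s_k^2)=\xi'(1)-\xi'(1-\theta)\le3\eta\,\xi''(1)\,.
\]
Each of the steps from $\cE(S)$ to $\cE(S')$, $\cE(\bar S)$ and $\val(f)$ therefore loses $O(\sqrt\eta)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:dual}}

Lemmas~\ref{lem:sep} and~\ref{lem:delay} give, for every small $\eta$, a scheme with $\val(f)\ge\ALG-\eta-C\sqrt\eta$. So the first supremum is at least $\ALG$. This is the only inequality that Theorem~\ref{thm:main} needs.

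Next, take any scheme. Realize $\omega$ as a measurable function of $U$, and $G_k$ as $(Z_{q_k}-Z_{q_{k-1}})/s_k$. Then $S=F_{n+1}$ is a spin with $\cE(S)=\val(f)$. For $t\in[q_{k-1},q_k]$ the variable $F_k$ is $\cF_t$-measurable, so
\[
q_k=\E\big[F_k\,\E[S\,|\,\cF_t]\big]\le\sqrt{q_k\,\rho_S(t)}\,,
\]
and $\rho_S(t)\ge q_k\ge t$. For $t\ge q_n$ we have $\rho_S(t)=1$. So the first supremum is at most the second.

Finally, if $\rho_S(t)\ge t$ for all $t$, then Eq.~\eqref{eq:rep} gives $\cE(S)\le\Par(\gamma)$ for every $\gamma\in\cuL$. So the second supremum is at most $\ALG$.\qed

\subsection{Proof of Corollary~\ref{cor:nogap}}

By Theorems~\ref{thm:AC} and~\ref{thm:main}, it suffices to show that $\ALG\ge\Par(\gamma_*)$. Let $\phi:\R\to\R_{\ge0}$ be bounded and Lipschitz. For small $s>0$ the map $x\mapsto(1-s)x+s\phi(x)$ is non-decreasing, so $(1-s)\gamma_*+s\,\phi\circ\gamma_*\in\cuU$. Minimality and convexity give $\Par(\gamma_*)\le(1-s)\Par(\gamma_*)+s\Par(\phi\circ\gamma_*)$, that is,
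\[
\Par(\phi\circ\gamma_*)\ge\Par(\gamma_*)\,.
\]
Because $\gamma_*$ is strictly increasing, every $\gamma\in\SF$ equals $\psi\circ\gamma_*$ for some right-continuous step function $\psi\ge0$ with finitely many steps. Such a $\psi$ is a bounded pointwise limit of functions $\phi$ as above. By dominated convergence and the continuity of $\Par$, we get $\Par(\gamma)\ge\Par(\gamma_*)$. This extends from $\SF$ to $\cuL$ by density.\qed

\end{document}
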